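\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\tr}{tr}

\title{Triangles in $K_r$-minor free graphs:\\ the cases $r=8$, $r=9$ and large $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albar and Gonçalves proved that, for $r\le 7$, a $K_r$-minor free graph has an edge that lies in at most $r-3$ triangles and has an end of degree at most $2r-5$. We extend this to $r=8$ and $r=9$, with a single obstruction in each case: a copy of $K_{2,2,2,2,2}$, respectively $K_{1,2,2,2,2,2}$, attached to the rest of the graph along a clique. This proves both of their conjectures on triangles in $K_9$-minor free graphs. For large $r$, we show that the number of triangles per edge needed to force a $K_r$-minor is $(0.5338\ldots+o(1))\,r\sqrt{\ln r}$. Applications to the global density of triangles and to stress freeness follow.
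\end{abstract}

\section{Introduction}

Graphs are finite and simple. The starting point is the extremal function for small complete minors.

\begin{thm}[Mader~\cite{Ma68}; Jørgensen~\cite{Jo}; Song and Thomas~\cite{ST}]\label{th:ext}
A $K_r$-minor free graph on $n\ge r$ vertices has at most $(r-2)n-\binom{r-1}{2}$ edges if $3\le r\le 7$, at most $6n-20$ edges if $r=8$, and at most $7n-27$ edges if $r=9$.
\end{thm}

So for $r\le 9$ such a graph has a vertex of degree at most $2r-5$. Motivated by rigidity theory, Nevo~\cite{Ne} looked for edges lying in few triangles and treated $r\le 6$. Albar and Gonçalves went further.

\begin{thm}[Albar and Gonçalves~\cite{AG}]\label{th:AG}
Let $3\le r\le 7$. Every $K_r$-minor free graph with at least one edge has an edge $uv$ with $\deg(u)\le 2r-5$ that lies in at most $r-3$ triangles.
\end{thm}

Put $J_8=K_{2,2,2,2,2}$ and $J_9=K_{1,2,2,2,2,2}$. The graph $J_r$ is $K_r$-minor free and has every edge in at least $r-2$ triangles, so Theorem~\ref{th:AG} fails for $r=8,9$. For a $K_8$-minor free graph $G$, three partial substitutes are proved in~\cite{AG}. There is an edge in at most $5$ triangles if $G$ has no induced $J_8$, and also if $\delta(G)\ge 9$. If $\delta(G)=11$, there is one with an end of degree $11$. The next case was left open.

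\begin{conj}[Albar and Gonçalves~\cite{AG}]\label{conj}
Let $G$ be a $K_9$-minor free graph with at least one edge.
\begin{itemize}
\item[(i)] If every edge lies in at least $7$ triangles, then $G$ has an induced $J_9$.
\item[(ii)] If $\delta(G)=13$, then some edge with an end of degree $13$ lies in at most $6$ triangles.
\end{itemize}
\end{conj}

The closest result we know is due to Rolek and Song~\cite{RS}. They find a $K_9$-minor when every edge lies in at least $7$ triangles, provided that $G$ is $6$-connected, that $10\le\delta(G)\le 13$, and that no minimal separator becomes a clique when one of its vertices is deleted. We remove these three assumptions, and we need triangles only at vertices of small degree. Call an induced subgraph $Q$ of $G$ \emph{pendant} if the vertices of $Q$ that have a neighbor outside $Q$ form a clique, possibly empty.

\begin{thm}\label{th:main}
Let $r\in\{8,9\}$. Every $K_r$-minor free graph with at least one edge has either an edge $uv$ with $\deg(u)\le 2r-5$ that lies in at most $r-3$ triangles, or a pendant copy of $J_r$.
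\end{thm}

A pendant $J_r$ contains a vertex whose degree in $G$ is $r$. Hence Theorem~\ref{th:main} implies both parts of Conjecture~\ref{conj}, as well as the three results on $K_8$ above.

Let $\tau(r)$ be the largest $t$ for which some $K_r$-minor free graph, with at least one edge, has every edge in at least $t$ triangles. Theorems~\ref{th:AG} and~\ref{th:main} give $\tau(r)=r-3$ for $r\le7$, $\tau(8)=6$ and $\tau(9)=7$. For large $r$, Thomason~\cite{Th} showed that the largest average degree of a $K_r$-minor free graph is $(0.638\ldots+o(1))\,r\sqrt{\ln r}$, which is an upper bound on $\tau(r)$. We determine the correct constant. Let
\[ c=\max_{0<p<1}\frac{p^2}{\sqrt{\ln(1/(1-p))}}=0.5338\ldots \]

\begin{thm}\label{th:large}
We have $\tau(r)=(c+o(1))\,r\sqrt{\ln r}$. Moreover, in every $K_r$-minor free graph the average number of triangles containing an edge is at most $(c+o(1))\,r\sqrt{\ln r}$.
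\end{thm}

Section~\ref{sec:nbhd} studies the neighborhoods of vertices of small degree. It quotes a computer-assisted lemma of Song and Thomas, and we use no new computation. Theorems~\ref{th:main} and~\ref{th:large} are proved in Sections~\ref{sec:main} and~\ref{sec:large}. In Section~\ref{sec:global} we find the ratio of triangles to edges that forces a $K_8$- or a $K_9$-minor. In Section~\ref{sec:stress} we prove the case $k=7$ of a conjecture of Nevo on stresses, and observe that a recent construction refutes it for large $k$.

\section{Neighborhoods of vertices of small degree}\label{sec:nbhd}

For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. We say that $X$ \emph{sees} the vertices of $N(X)$. A vertex \emph{misses} the other vertices to which it is not adjacent. We often identify a subgraph with its vertex set.

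A graph $H$ is \emph{admissible} if $9\le |H|\le 13$ and $\delta(H)\ge7$. It is \emph{exceptional} if, in addition, $H-v$ has no $K_7$-minor for any vertex $v$. Let $M(H)$ be the set of non-dominating vertices of $H$.

\begin{lem}[Song and Thomas~{\cite[Lemma 3.7]{ST}}, as stated in~\cite{RS}]\label{lem:ST}
Every exceptional graph $H$ has the following two properties.
\begin{itemize}
\item[(A)] Either $H\cong K_{1,2,2,2,2}$, or $H$ has distinct vertices $a_1,a_2,b_1,b_2$ such that $a_1a_2$ and $b_1b_2$ are non-edges, $H+a_1a_2+b_1b_2$ has a $K_8$-minor, and for $i=1,2$ the vertices $a_i,b_i$ are adjacent and have at most four common neighbors.
\item[(B)] Let $A,B\subseteq V(H)$ have size at least five, with neither a clique, and with $M(H)\subseteq A\cup B$. Then one of the following holds.
\begin{itemize}
\item[(B1)] For some $a\in A$ and $b\in B$, joining $a$ to all of $A-a$ and $b$ to all of $B-b$ creates a $K_8$-minor.
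\item[(B2)] Some $a\in A\setminus B$ and $b\in B\setminus A$ are adjacent and have at most five common neighbors.
\item[(B3)] One of $A,B$ contains the other, and $H+ab$ is not exceptional for any two non-adjacent $a,b\in A\cap B$.
\end{itemize}
\end{itemize}
\end{lem}

\begin{lem}[Jørgensen~\cite{Jo}]\label{lem:Jo}
Let $H$ have at most $11$ vertices and $\delta(H)\ge6$. If $H-v$ has no $K_6$-minor for any $v$, then $H$ is $K_{2,2,2,2}$, $K_{3,3,3}$ or the complement of the Petersen graph.
\end{lem}

We also use three easy facts. A graph on $8$ vertices with at most two non-edges has a $K_7$-minor. Adding two edges to $K_{1,2,2,2,2}$ creates a $K_8$-minor. Adding one edge to $J_9$ creates a $K_9$-minor.

\begin{lem}\label{lem:conn}
An admissible graph with no $K_8$-minor is $5$-connected. An exceptional graph $H$ is $6$-connected and has no $K_6$ subgraph. It has at most one dominating vertex if $|H|\le12$, and it is $K_{1,2,2,2,2}$ if $|H|=9$.
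\end{lem}

\begin{proof}
Let $H$ be admissible, with a minimum separator $\Sigma$ of size $\sigma\le5$. Let $A,B$ be components of $H-\Sigma$ with $|A|\le|B|$. Then $|A|\ge 8-\sigma$ and $|A|+|B|\le13-\sigma$, so $|B|\le5$. A vertex of $B$ misses at most $|B|+\sigma-8$ vertices of $B\cup\Sigma$, and likewise for $A$.

By minimality, every $R\subseteq\Sigma$ sees either all of $B$ or at least $|R|$ vertices of $B$. By Hall's theorem, any set of at most $|B|$ vertices of $\Sigma$ can be matched into $B$. Two edges of such a matching touch, that is, are joined by an edge, unless the end in $B$ of each misses both ends of the other.

Suppose $\sigma\le4$. Then $A$ is a clique of size $8-\sigma$ complete to $\Sigma$. Also $|B|\ge\sigma$, and each vertex of $B$ misses at most one vertex of $B\cup \Sigma$. So $A$ and the edges of a matching of $\Sigma$ into $B$ give a $K_8$-minor.

Suppose $\sigma=5$. We show that $H$ is not exceptional. First, for some $r_0\in\Sigma$, the set $\Sigma-r_0$ can be made a clique by contracting vertices of $B$ into it.
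\begin{itemize}
\item If $|B|=3$, then $B$ is complete to $\Sigma$, and this is clear.
\item If $|B|=4$, match $\Sigma-r_0$ into $B$. Here $r_0$ is arbitrary.
\item If $|B|=5$, take a perfect matching $r_ib_i$, $0\le i\le4$. If two of these edges do not touch, their ends in $B$ miss nothing else in $B\cup\Sigma$. So we may assume that only the index pairs $\{0,1\}$ and $\{2,3\}$ can fail to touch. Discard $r_0$, and if $\{2,3\}$ fails, add $b_0$ to the branch set $\{r_2,b_2\}$.
\end{itemize}
If $|A|=3$, then $A$ is a clique complete to $\Sigma$, and $H-r_0$ has a $K_7$-minor.

Otherwise $|A|=|B|=4$, and each vertex of $A$ misses at most one vertex of $A\cup\Sigma$. Unless the four vertices of $A$ miss four distinct vertices of $\Sigma$, we can choose $r_0$ so that at most two non-edges of $A\cup\Sigma-r_0$ meet $A$. Then $H-r_0$ again has a $K_7$-minor. So we may assume that $A$ and $B$ are cliques, that the vertices of $A$ miss $r_1,\dots,r_4$ respectively, and that each vertex of $\Sigma=\{r_0,\dots,r_4\}$ misses at most one vertex of $B$. Choose distinct $b,b',b''\in B$ with $b$ adjacent to $r_1,r_2$, with $b'$ adjacent to $r_3,r_4$, and with $b''$ adjacent to $r_0$. Then $A$ and the sets $\{r_1,b,r_2\}$, $\{r_3,b',r_4\}$, $\{r_0,b''\}$ give a $K_7$-minor that avoids a vertex of $B$.

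Now let $H$ be exceptional, and suppose it has a $6$-clique $C$. By $6$-connectivity, each component of $H-C$ sees all of $C$. If there are two components, we get a $K_7$-minor avoiding a vertex. If there is only one, delete a non-cut vertex from it. The rest still sees all of $C$, because $\delta(H)\ge7$, and we reach the same contradiction.

If $|H|\le12$ and $w$ is dominating, Lemma~\ref{lem:Jo} applies to $H-w$, and none of the three graphs listed has a dominating vertex. If $|H|=9$, the non-edges form a matching. Were there at most three of them, deleting a suitable vertex would leave at most two, and hence a $K_7$-minor.
\end{proof}

Let $H$ be an exceptional subgraph of a larger graph. A connected set $X$ disjoint from $H$ is \emph{wide} if $N(X)\cap H$ has at least five vertices and is not a clique. Since $H$ has no $K_6$, this holds whenever $X$ sees six vertices of $H$, and whenever $X$ sees all of $M(H)$. The next lemma records the use made of (B) in~\cite{ST,RS}.

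\begin{lem}\label{lem:two}
Let $H$ be an exceptional subgraph of a $K_9$-minor free graph, and let $y\notin H$ be adjacent to all of $H$. Let $X_1,X_2$ be disjoint wide sets that avoid $y$ and together see all of $M(H)$. Then there are adjacent $a,b\in M(H)$, with at most five common neighbors in $H$, such that $a$ is not seen by $X_2$ and $b$ is not seen by $X_1$. In particular, $X_1$ does not see all of $M(H)$.
\end{lem}

\begin{proof}
Apply (B) to $A=N(X_1)\cap H$ and $B=N(X_2)\cap H$. In case (B1), contract $X_1$ into $a$ and $X_2$ into $b$. In case (B3), say with $B\subseteq A$, use $X_2$ to add an edge inside $B$. Then $H-v$ has a $K_7$-minor for some $v$, and $X_1$ can be used to make $v$ dominating. In both cases $y$ completes a $K_9$-minor. So (B2) holds. Its two vertices lie in $M(H)$ because $\delta(H)\ge7$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: the cases of $6$ and $7$ triangles}\label{sec:main}

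Put $j=9-r$. Let $G_0$ be a $K_r$-minor free graph in which every edge with an end of degree at most $2r-5$ lies in at least $r-2$ triangles. We may assume that $G_0$ has no isolated vertex. Let $G$ consist of two disjoint copies of $G_0$ together with, if $j=1$, a new vertex $s$ adjacent to all other vertices. Then $G$ is $K_9$-minor free. It suffices to find a pendant $J_9$ in $G$. Indeed, if $j=1$, its dominating vertex is $s$, and deleting $s$ leaves a pendant $J_8$ in a copy of $G_0$.

A vertex is \emph{small} if its degree in $G$ is at most $13-j$. By Theorem~\ref{th:ext}, each copy of $G_0$ contains a small vertex. Thus $|G_0|\ge8$, and $s$ is not small. For small $v$, the graph $H_v=G[N(v)]$ has minimum degree at least $7$ and no $K_8$-minor. So $H_v$ is admissible and $5$-connected, and $\delta(G)\ge9$.

As in~\cite{ST,RS,AG}, we shall choose a small vertex whose closed neighborhood cuts off a smallest possible component. Here, however, $G$ may have small separators, and nothing is assumed about an edge between two vertices of large degree. We make up for this by first locating a part of $G$ whose small vertices are highly connected to each other.

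A non-empty set $K$ is \emph{anchored} at a small vertex $x\notin N[K]$ if there is a fan from $x$ to $N(K)$, that is, $|N(K)|$ paths from $x$ to $N(K)$ that are disjoint except at $x$. By Menger's theorem, this means that
\begin{equation}\label{eq:anchor}
|N(K')|\ge |N(K)|\quad\text{for every } K'\supseteq K \text{ with } x\notin N[K'].
\end{equation}
Put $\df(K)=\sum_{v\in K}(14-j-\deg v)$. Only small vertices contribute positively to this sum. The next lemma sharpens a count from~\cite{ST,RS}.

\begin{lem}\label{lem:count}
Let $x$ be small, and let $K\ne\emptyset$ with $x\notin N[K]$. Suppose that either $K$ is anchored at $x$ and $\ell=0$, or $|N(K)\setminus N(x)|=1$ and $\ell=1$.
\begin{itemize}
\item[(a)] If $|K|\ge 6-j$, then $\df(K)\ge 13-5j-7\ell$.
\item[(b)] If $\ell=j=0$ and $|K|=5$, then $\df(K)\ge11$.
\item[(c)] If $\ell=0$, then $K$ contains a small vertex.
\end{itemize}
\end{lem}

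\begin{proof}
Let $S=N(K)$ if $\ell=0$, and $S=N(K)\cap N(x)$ if $\ell=1$. Put $k=|S|$. If $\ell=0$, choose the fan so that each path contains just one neighbor of $x$, and contract each path minus $x$ onto its last vertex. In both cases we may now regard $S$ as a subset of $H_x$, with $P=H_x\setminus S$ disjoint from $N[K]$.

We claim that contracting vertices of $P\cup\{x\}$ into $S$ yields at least $7k-41+2j$ edges on $S$. We may assume $k\ge6$. We must leave at most $b(k)-2j$ non-edges, where
\[ b(k)=\binom k2-7k+41=2k-4+\frac{(k-9)(k-10)}2=\frac{5k}2-9+\frac{(k-10)^2}2 .\]
Let $F$ be the complement of $H_x[S]$. Its maximum degree $\Delta$ is at most $5-j$, and if $j=1$ then $s$ is an isolated vertex of $F$. Contract $x$ into a vertex of $F$-degree $\Delta$. If $\Delta\le4$, at most $\Delta(k-j-2)/2\le 2k-4-2j$ non-edges remain. If $\Delta=5$, then $j=0$ and $|H_x|=13$. When only one vertex has $F$-degree $5$, at most $2k-4$ non-edges remain. When $k=13$, at most $27\le b(13)$ remain.

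So let $k\le12$, and let $v$ be a second vertex of $F$-degree $5$. It is complete to $P$. If there are $m$ non-edges between $S$ and $P$, then $2|E(F)|+m\le5k$. Contract into $v$ a vertex of $P$ that misses at most $m/|P|$ vertices of $S$. The number of non-edges left is at most
\[ \frac{5k-m}2-9+\frac m{|P|}.\]
For $k\le11$ this is at most $5k/2-9$. For $k=12$ we have $m\le5$, so it is at most $23.5$, while $b(12)=23$. This proves the claim.

Let $q=|K|$, let $e$ be the number of edges inside $K$, and let $t$ be the number of edges from $K$ to $N(K)\setminus\{s\}$. Then $\df(K)=(14-2j)q-2e-t$. Theorem~\ref{th:ext}, applied to the minor just built on $N[K]$, gives
\[e+t+jq+(7k-41+2j)\le 7(q+k+\ell)-27.\]
Hence
\begin{equation}\label{eq:def}
\df(K)\ge t-28+4j-14\ell .
\end{equation}
The bound $7n-27$ holds trivially for $6\le n\le 8$. So if $q+j\ge6$, we may apply it to $K$, together with $s$ if $j=1$. This gives $\df(K)\ge54-14j-t$, and averaging with \eqref{eq:def} proves (a).

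Now let $\ell=0$. From $e\le\binom q2$ and \eqref{eq:def} we get $\df(K)\ge q(15-2j-q)/2-14+2j$. Together with (a), this proves (b), and (c) for $q\ge3$. If $q\le2$ and $K$ has no small vertex, then $K$ is an edge complete to $S=H_x$. With $n=|H_x|$, deleting a vertex $v$ of minimum degree from $H_x$ leaves at least $\frac72(n-2)>4(n-1)-10$ edges, and hence a $K_6$-minor. Adding $\{x,v\}$ and the two vertices of $K$ gives a $K_9$-minor, a contradiction.
\end{proof}

Choose an anchored set $D$ with $|N(D)|\le8$ and with $|D|$ minimum. One exists, since each copy of $G_0$ is anchored at a small vertex of the other. From now on, $x$ is a vertex at which $D$ is anchored, and $Z=N(D)$.

\begin{lem}\label{lem:nine}
Any two non-adjacent small vertices $y,y'\in D$ are joined by nine internally disjoint paths.
\end{lem}

\begin{proof}
Suppose a minimum $y$--$y'$ separator $T$ has size at most $8$. Let $C\ni y$ and $C'\ni y'$ be components of $G-T$, so that $N(C)=N(C')=T$. If $|N(C\cap D)|\le|T|$, then $C\cap D$ is anchored at $y'$ by \eqref{eq:anchor}, against the choice of $D$. Hence $|N(C\cap D)|>|T|$, and likewise $|N(C'\cap D)|>|T|$.

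If $x\notin T$, we may assume $x\notin N[C]$. Then $|N(C\cup D)|\ge|Z|$ by \eqref{eq:anchor}. The submodular inequality $|N(C\cap D)|+|N(C\cup D)|\le|T|+|Z|$ gives a contradiction.

So $x\in T$, and $m=|T\setminus N[D]|\ge1$. Since $N(C\cap D)\subseteq (T\cap N[D])\cup(Z\cap C)$, we have $|Z\cap C|>m$. Likewise $|Z\cap C'|>m$. The vertex $x$ has neighbors in $C$ and in $C'$, and none in $D$. So $T\cap N(x)$ separates $H_x$, and $|T\cap Z|+m-1\ge5$. Therefore $|Z|\ge 2(m+1)+(6-m)\ge9$, a contradiction.
\end{proof}

A small vertex $y$ is \emph{tight} if some component $L(y)$ of $G-N[y]$ sees all of $M(H_y)$. In that case $H_y$ is exceptional. Otherwise $H_y-v$ has a $K_7$-minor for some $v$, and using $L(y)$ to make $v$ dominating gives a $K_9$-minor. By Lemma~\ref{lem:two}, every wide set outside $N[y]$ lies in $L(y)$. A vertex outside $N[y]$ is \emph{heavy} for $y$ if it has at least six neighbors in $H_y$. Heavy vertices are wide, so they lie in $L(y)$.

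\begin{lem}\label{lem:heavy}
If $y,y'\in D$ are tight and non-adjacent, then $y'$ is heavy for $y$.
\end{lem}

\begin{proof}
Put $H=H_y$, $H'=H_{y'}$ and $W=H\cap H'$, and suppose $|W|\le5$. By Lemma~\ref{lem:nine}, $y'\in L(y)$, and there are nine disjoint paths $P_1,\dots,P_9$ from $H$ to $H'$ that avoid $y$ and $y'$. We may assume that $P_i$ meets $H$ only in its end $h_i$ and meets $H'$ only in its end $h_i'$. We may also assume that each vertex of $W$ is one of these paths.

At most four vertices of $M(H)$ are not among the $h_i$. Join each of them through $L(y)$ to the set $(H'\setminus W)\cup\bigcup_i(P_i-h_i)$, by a path that stops at its first vertex in this set. Call these paths \emph{links}. They avoid $y'$. At most four of the $P_i$ meet a link, and the one-vertex paths do not. So there is a set $I$ of five indices, including those of all one-vertex paths, such that $P_i$ meets no link for $i\in I$. Contract each $P_i$ with $i\in I$ to a vertex, and let $C$ be the set of these five vertices. Now $H\cap H'=C$.

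Suppose $C$ is not a clique of $H$. Then $\{y'\}$ is wide. Let $X_1$ be the union of $H'-C$, the paths $P_i-h_i$ for $i\notin I$, and the interiors of the links. Since $H'$ is $6$-connected, $X_1$ is connected. It sees all of $M(H)$, contradicting Lemma~\ref{lem:two}.

So $C$ is a clique of $H$. Assume $1,2,3\notin I$. We claim that for some distinct $a,b\in\{1,2,3\}$, a component $X$ of $H-\Sigma$ sees all seven vertices of $\Sigma=C\cup\{h_a,h_b\}$.

Suppose not, and fix $a,b$. By $6$-connectivity, each component of $H-\Sigma$ sees exactly six vertices of $\Sigma$, so it has at least two vertices. Every vertex of $\Sigma$ has a neighbor outside $\Sigma$, so there are at least two components. Suppose a component $Q$ has exactly two vertices. Then it is complete to $\Sigma-z$ for some $z\in\Sigma$. If $z\notin C$, then $C\cup Q$ is a $7$-clique, which is impossible. If $z\in C$, let $Q'$ be a component that sees $z$. It also sees $h_a$, say. Then the clique $(C-z)\cup Q$ and the set $Q'\cup\{z,h_a\}$ give a $K_7$-minor of $H-h_b$, which is also impossible.

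So for each pair $a,b$ there are exactly two components, both of size three. For the pair $1,2$, take the component that avoids $h_3$. It sees $h_2$, say. Together with $h_2$ it forms a connected set of size four in $H-C-h_1-h_3$. This contradiction proves the claim.

Let $X'$ be the component of $H'-C-h_a'$ containing $h_b'$. It sees all of $C$, since $H'$ is $6$-connected. The five vertices of $C$ and the four sets $\{y\}$, $X$, $P_a\cup\{y'\}$ and $P_b\cup X'$ give a $K_9$-minor, a contradiction.
\end{proof}

We now look for tight vertices. A \emph{region} is a pair $(K,z)$ with the following properties: $K$ contains a small vertex, $z\notin N[K]$, and for every small $v\in K$ the component $L_v$ of $G-N[v]$ containing $z$ satisfies $N(K)\subseteq N[L_v]$. The region is \emph{terminal} if there is no small $v\in K$ for which some component of $G-N[v]$ lies inside $K$. A small vertex $v\in K$ is \emph{minimal} if no small $v'\in K$ has $N[v']\subsetneq N[v]$. By Lemma~\ref{lem:count}(c) and the fan, $(D,x)$ is a region.

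\begin{lem}\label{lem:region}
If a region $(K,z)$ is not terminal, then there is a terminal region $(K',z')$ in which $z'\in K$ is small and $K'\subseteq K$ is a component of $G-N[z']$. In a terminal region $(K,z)$, every minimal vertex $v$ is tight, and $z\in L(v)$.
\end{lem}

\begin{proof}
Choose a small $z'\in K$ and a component $K'\subseteq K$ of $G-N[z']$ with $|K'|$ minimum. Then $K'$ contains a small vertex by Lemma~\ref{lem:count}(c), and $N(K')\subseteq N(z')$. So $(K',z')$ is a region, and it is terminal by minimality.

Let $v$ be minimal in a terminal region $(K,z)$. Suppose $h\in M(H_v)$ is not seen by $L_v$. Then $h\notin N(K)$, so $h\in K$. Every other component of $G-N[v]$ avoids $N(K)$ and is not contained in $K$, so it avoids $N[K]$. Hence $h$ has no neighbor outside $N[v]$. Thus $N[h]\subsetneq N[v]$ and $h$ is small, a contradiction.
\end{proof}

Fix a terminal region $(K,z)$ obtained from $(D,x)$. Either $(K,z)=(D,x)$, or $z\in D$ is small and $K\subseteq D$ is a component of $G-N[z]$. In both cases $K$ is anchored at $z$.

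\begin{lem}\label{lem:start}
Some minimal vertex $y$ of $K$ has a heavy vertex in $N[D]$ and satisfies the following:
\begin{itemize}
\item[$(*)$] either $D\setminus N[y]$ contains a small vertex, or the small vertices of $D$ form a clique.
\end{itemize}
\end{lem}

\begin{proof}
If two minimal vertices are non-adjacent, apply Lemma~\ref{lem:heavy}. So assume that the minimal vertices form a clique. For each small $v\in K$ we have $N[v]\supseteq N[g]$ for some minimal $g$. Hence every small vertex of $K$ lies in the closed neighborhood of every minimal vertex, and so the small vertices of $K$ form a clique. It follows that $(*)$ holds for every $y\in K$.

Let $y$ be a small vertex of $K$ of least degree $n$. It is minimal. Since $H_y$ has no $K_6$, the set $K$ has at most $6-j$ small vertices. Two situations give the result.
\begin{itemize}
\item Suppose $z\ne x$ and $|K|\le4$. Since $N(y)\subseteq K\cup N(z)$, the vertex $z$ is heavy for $y$.
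\item Suppose $n\le11$ and some small $h\in K$ lies in $M(H_y)$. Take a minimal $g$ with $N[g]\subseteq N[h]$. The set $N(y)\setminus N[g]$ is non-empty and has at most $n-8\le3$ vertices. Any vertex of this set is adjacent to $y$ and to at least five vertices of $N(y)\cap N(g)$. So it is heavy for $g$.
\end{itemize}
Suppose neither occurs. If $n\le11$, every other small vertex of $K$ dominates $H_y$. By Lemma~\ref{lem:conn} there is then at most one such vertex, and there is none if $j=1$. Thus $\df(K)\le10-6j$ if $n\le11$, while $\df(K)\le(2-j)\min(|K|,6-j)$ if $n\ge12$. If $|K|\ge5$, both bounds contradict Lemma~\ref{lem:count}(a) and (b).

So $|K|\le4$ and $K=D$. Every vertex of $D$ has degree at most $|D|+7\le11$, and so is small. This forces $|D|=2$, $n=9$, $H_y\cong K_{1,2,2,2,2}$ and $G[Z]\cong K_{2,2,2,2}$. Contract the fan from $x$ so that $Z\subseteq H_x$. A component of $H_x-Z$ sees at least five vertices of $Z$, and hence both ends of a non-edge of $H_y$. Use this component to add that edge, and use $x$ to add a second one. We obtain a $K_9$-minor, a contradiction.
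\end{proof}

Fix such a vertex $y$. Put $H=H_y$, $M=M(H)$ and $L=L(y)$, and recall that $z\in L$. From now on, ``heavy'' and ``wide'' refer to $y$ and $H$.

\begin{lem}\label{lem:pocket}
There is a heavy vertex $u\in N[D]$ such that every component of $G-N[y]-u$ contained in $D$ contains $z$.
\end{lem}

\begin{proof}
Let $u$ be heavy, and let $C\subseteq D$ be a component of $G-N[y]-u$. We first show that $C$ contains a heavy vertex. Suppose not. If $C$ has no small vertex, then each of its vertices has at least $8-j$ neighbors in $C$, and Lemma~\ref{lem:count}(a) gives $\df(C)>0$, a contradiction. So $C$ has a small vertex. For any $v\in C$, the vertex $u$ has a neighbor in $H\setminus N(v)$, since $u$ is heavy and $v$ is not. It follows that $(C,y)$ is a region. By Lemma~\ref{lem:region}, $C$ contains a tight vertex, and this vertex is heavy by Lemma~\ref{lem:heavy}.

Suppose now that the lemma fails. Choose a heavy $u\in N[D]$ and a component $C\subseteq D$ of $G-N[y]-u$ with $z\notin C$, so that $|C|$ is minimum. Let $u'\in C$ be heavy, and let $C'$ be such a component for $u'$. Both $C$ and $C'$ contain heavy vertices, so both lie in $L$. The set $L\setminus C$ is connected, contains $z$ and avoids $u'$. Hence it is disjoint from $C'$. Thus $C'\subseteq C-u'$, a contradiction.
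\end{proof}

Fix such a vertex $u$, and let $X$ be the component of $G-N[y]-u$ containing $x$. The fan from $x$ shows that $Z\subseteq N[X]$. So any other component of $G-N[y]-u$ that meets $N[D]$ lies inside $D$, and therefore contains $z$. Let $X_1$ be this other component if it exists, and put $X_1=X$ otherwise.

If $X_1\ne X$, then $X$ avoids $N[z]$, and hence avoids $N[K]$. Since $H\subseteq K\cup N(z)$, we get $N(X)\cap H\subseteq N(z)\cap H\subseteq N(X_1)$. So in both cases, a vertex $h\in M\setminus N(X_1)$ lies in $D$ and has no neighbor outside $N[y]\cup\{u\}$. Since $L$ sees $h$, and $h$ misses a vertex of $H$, we obtain:
\begin{itemize}
\item[$(\dagger)$] every $h\in M\setminus N(X_1)$ is a small vertex of $D$, and $u$ is its only neighbor outside $N[y]$.
\end{itemize}

Suppose $X_1$ is wide. Apply Lemma~\ref{lem:two} to $X_1$ and $\{u\}$. The resulting edge $ab$ lies in at most six triangles by $(\dagger)$, although $b$ is small. So $X_1$ is not wide. By Lemma~\ref{lem:nine}, it then contains no small vertex of $D$. In particular $X_1=X$, and no other component of $G-N[y]-u$ meets $N[D]$.

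\begin{lem}
$H\cong K_{1,2,2,2,2}$.
\end{lem}

\begin{proof}
Otherwise $|H|\ge10$, and (A) gives a set $T=\{a_1,a_2,b_1,b_2\}\subseteq M$. If $X$ did not see $a_i$ or $b_i$, then by $(\dagger)$ the edge $a_ib_i$ would have a small end and lie in at most six triangles. So $X$ sees all of $T$. As $X$ is not wide, $N(X)\cap H=T$.

The set $H\setminus T$ has at least six vertices, so two of them are non-adjacent. By $(\dagger)$, both are small vertices of $D$ adjacent to $u$. By $(*)$, there is a small vertex in $D\setminus N[y]$, and it can only be $u$. If $u$ had a neighbor in $X$, then $T\cap N(u)$ would separate the $5$-connected graph $H_u$. So $L=\{u\}$, and $u$ is adjacent to $b_1$ and $b_2$. Using $u$ to add $b_1b_2$, and $X$ to add $a_1a_2$, we obtain a $K_9$-minor, a contradiction.
\end{proof}

Since $X$ sees at most five vertices of $H$, there are adjacent vertices $h_1,h_2\in M\setminus N(X)$. By $(\dagger)$, the neighborhood of $h_i$ has nine vertices, and in it $u$ misses $y$. So $u$ is adjacent to all other neighbors of $h_1$ and of $h_2$. Thus $u$ is complete to $H$, and $Q=N[y]\cup\{u\}$ induces $J_9$. The set $N(X)\subseteq Q$ is a clique, since otherwise we could add an edge to $J_9$. A vertex of $Q\setminus N(X)$ lies in $D$, so it has no neighbor outside $Q$. Hence $Q$ is pendant, and Theorem~\ref{th:main} is proved. \qed

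\section{Proof of Theorem~\ref{th:large}: the case of large $r$}\label{sec:large}

For the lower bound, fix $\varepsilon>0$, let $p$ attain the maximum defining $c$, and let $\lambda=\ln(1/(1-p))$. Bollobás, Catlin and Erdős~\cite{BCE} proved that, with high probability, the largest complete minor of $G(n,p)$ has order $(1+o(1))\,n\sqrt{\lambda/\ln n}$. Also with high probability, every edge lies in $(1+o(1))p^2n$ triangles. Taking $n=\lfloor(1-\varepsilon)r\sqrt{(\ln r)/\lambda}\rfloor$ gives $\tau(r)\ge(1-\varepsilon-o(1))\,c\,r\sqrt{\ln r}$.

For the upper bound we need a variant of Thomason's theorem on dense graphs~\cite{Th} that gains from uneven density. Myers~\cite{My} first showed that uneven density gives larger minors. The random partition and the reservoir in the proof follow~\cite{Th}. Given a partition of the vertex set of a graph, let $W$ be the matrix obtained by averaging the adjacency matrix over each product of two parts.

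\begin{lem}\label{lem:embed}
Fix $\delta>0$, an integer $k$, and a continuous convex function $g:[0,1]\to[0,\infty)$ with $1-p\le e^{-g(p)}$ for all $p$. Let $G$ be a $\delta n$-connected graph on $n$ vertices, partitioned into at most $k$ parts, and suppose that $\Lambda=n^{-2}\sum_{u,v}g(W_{uv})\ge\delta$. Then $G$ has a complete minor of order at least $(1-o(1))\,n\sqrt{\Lambda/\ln n}$ as $n\to\infty$.
\end{lem}

\begin{proof}
Fix a small $\eta>0$. Put $\ell=\sqrt{(1+\eta)\ln n/(\Lambda-\eta)}$ and $m=\lfloor(1-\eta)n/\ell\rfloor$. Place each vertex independently into one of the sets $X_1,\dots,X_m$, with probability $\ell/n$ each, and otherwise into a set $R$.

Let $V_i$ be the parts, and put $p_{v,i}=|N(v)\cap V_i|/|V_i|$ and $w(v)=\sum_i g(p_{v,i})|V_i|/n$. By convexity, $\sum_v w(v)\ge\Lambda n$. For integers $b\ge0$, let $U_b=\{v: b\eta\le w(v)<(b+1)\eta\}$. Boundedly many of these sets are non-empty, and $\sum_b b\eta|U_b|\ge(\Lambda-\eta)n$.

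Call $X_a$ \emph{typical} if $|X_a|\le2\ell$ and $|X_a\cap Y|\ge\ell|Y|/n-\ell^{3/4}$ for each $Y$ among the $V_i$ and the $U_b$. By Chebyshev's inequality, this has probability $1-o(1)$. Conditioning on the sizes $|X_a\cap V_i|$, we see that the probability that $X_a$ is typical and contains no neighbor of $v$ is at most $\exp(-\ell w(v)+O(\ell^{3/4}))$.

Put $\theta_b=\exp(-\ell b\eta+\ell^{4/5})$. Call $X_a$ \emph{good} if it is typical and, for each $b$, at most $\theta_b|U_b|$ vertices of $U_b$ have no neighbor in it. By Markov's inequality, $X_a$ is good with probability $1-o(1)$.

Condition on a good $X_a$, and on the sizes $|X_{a'}\cap U_b|$ for another index $a'$. The sets $X_{a'}\cap U_b$ are then independent uniform subsets of the sets $U_b\setminus X_a$. Put $y_b=\max(0,\ell|U_b|/n-\ell^{3/4})$. If $y_b>0$, then $|U_b\setminus X_a|\ge|U_b|/2$. So the probability that $X_{a'}$ is typical and has no edge to $X_a$ is at most
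\[ \prod_b(2\theta_b)^{y_b}\le\exp\bigl(-(\Lambda-\eta)\ell^2+O(\ell^{9/5})\bigr)=n^{-1-\eta+o(1)} .\]
The expected number of pairs of good sets with no edge between them is therefore $o(m)$. Hence, with high probability, $(1-o(1))m$ good sets are pairwise joined by edges.

It remains to make these sets connected. Any two vertices are joined by $\Omega(n)$ internally disjoint paths with at most $2/\delta$ inner vertices each. By Chernoff's bound, with high probability every pair has $\Omega(n)$ such paths with interior in $R$, and every vertex has $\Omega(n)$ neighbors in $R$. Treat the good sets in turn. As long as only $o(n)$ vertices of $R$ have been used, a greedy choice gives $O(\log\ell)$ unused vertices of $R$ that dominate the current set, and these can be joined by short unused paths. In total we use $O(m\log\ell)=o(n)$ vertices of $R$. Since $\eta$ is arbitrary, the lemma follows.
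\end{proof}

Fix $\varepsilon>0$, let $r$ be large, and put $t=(c+\varepsilon)r\sqrt{\ln r}$. For a graph $F$ with $e(F)$ edges and $T(F)$ triangles, put $\Phi(F)=3T(F)-t\,e(F)$. Suppose that $G$ is $K_r$-minor free, has an edge, and satisfies $\Phi(G)\ge0$. We shall reach a contradiction.

Fix $0<\gamma<1/5$ with $(1-10\gamma^2)(c+\varepsilon)>c$. Every graph satisfies $\Phi\le e(\sqrt{2e}-t)$, so $e(G)\ge t^2/2$. In the manner of Mader~\cite{Ma72}, take a minimal subgraph $F$ of $G$ with
\[ e(F)\ge\gamma^2t^2\qquad\text{and}\qquad\Phi(F)\ge-\gamma^2t^3/2 .\]

\begin{lem}\label{lem:F}
Every edge of $F$ lies in more than $t/3$ triangles of $F$, the graph $F$ is $\gamma t$-connected, and $3T(F)\ge(1-9\gamma^2)\,t\,e(F)$.
\end{lem}

\begin{proof}
The inequality $\Phi\le e(\sqrt{2e}-t)$ shows that $e(F)\ge\gamma^2t^2+1$. So deleting any edge must decrease $\Phi$, which is the first statement. Hence each closed neighborhood spans at least $t^2/18\ge\gamma^2t^2$ edges, and the third statement follows.

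Suppose $(A,B)$ is a separation of order at most $\gamma t$. Each side contains a closed neighborhood. By minimality, $\Phi(F[A])$ and $\Phi(F[B])$ are less than $-\gamma^2t^3/2$. Also $\Phi(F[A\cap B])\ge-\gamma^2t^3/2$. Therefore
\[\Phi(F)=\Phi(F[A])+\Phi(F[B])-\Phi(F[A\cap B])<-\gamma^2t^3/2,\]
a contradiction.
\end{proof}

\begin{lem}\label{lem:size}
$|F|=O(t)$.
\end{lem}

\begin{proof}
By Thomason's bound, $F$ has average degree at most $2t$. So at least half of its vertices have degree at most $4t$. Put $d=2500$. We try to choose disjoint $\lfloor t/24\rfloor$-connected subgraphs $B_1,\dots,B_d$, each with at most $4t$ vertices.

Let $U$ be the vertex set of those already chosen. Suppose some $v\notin U$ of degree at most $4t$ has at most $t/6$ neighbors in $U$. Then $N(v)\setminus U$ induces minimum degree at least $t/6$. A graph of average degree at least $4k$ has a $k$-connected subgraph~\cite{Ma72}, so we obtain the next $B_i$.

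Suppose that all $d$ subgraphs are found. A $10k$-connected graph is $k$-linked~\cite{TW}. So $F$ has a family of disjoint paths containing $k=\lfloor\gamma t/(10d)\rfloor$ paths from $B_1$ to each other $B_i$. Replace each subpath between consecutive vertices of $U$ by an edge. This gives a $k$-connected minor on $U$, with at most $4dt$ vertices and with degree sum at least $d\lfloor t/24\rfloor^2$. Apply Lemma~\ref{lem:embed} with one part and $g(p)=p$. We get a complete minor of order at least $(1-o(1))\frac{50}{24}\,t/\sqrt{\ln r}>r$, a contradiction.

So the process stops early. Then at least $|F|/2-4dt$ vertices $v\notin U$ have a set $N_v$ of $q=\lceil t/6\rceil$ neighbors in $U$. Put $\beta=e^{-144}/2$. We contract these vertices into $U$ one at a time. When $v$ is treated, the current graph on $N_v$ has minimum degree less than $(1-\beta)q$. Otherwise it is $(1-2\beta)q$-connected, and Lemma~\ref{lem:embed}, with one part and $g(p)=-\ln(1-(1-\beta)p)$, gives a complete minor of order at least $(1-o(1))\,12q/\sqrt{\ln r}>r$. So contracting $v$ into a suitable vertex of $N_v$ adds at least $\beta q-1$ edges. As $|U|\le 4dt$, this can happen only $O(t)$ times.
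\end{proof}

Let $n=|F|$, so that $n=\Theta(t)$, and let $A$ be the adjacency matrix of $F$. We use the weak regularity lemma of Frieze and Kannan~\cite{FK} with its counting lemma (see~\cite{Lo}). For every $\eta>0$, they give a partition into a number of parts bounded in terms of $\eta$, such that $|\tr A^3-\tr W^3|\le\eta n^3$.

We have $\tr A^3=6T(F)$ and $\sum W_{uv}=2e(F)\ge t^2/9$. So for a small enough constant $\eta$, Lemma~\ref{lem:F} gives the first inequality in
\[ (1-10\gamma^2)\,t\sum W_{uv}\le\tr W^3\le\Bigl(\sum W_{uv}^2\Bigr)^{3/2}\le\Bigl(\sum W_{uv}\Bigr)\Bigl(\sum W_{uv}^4\Bigr)^{1/2}.\]
The second holds because $W$ is symmetric, and the third is Hölder's inequality. Hence $\sum W_{uv}^4\ge(1-10\gamma^2)^2t^2$.

The function $g(p)=p^4/c^2$ is convex, and $1-p\le e^{-g(p)}$ by the definition of $c$. By Lemma~\ref{lem:embed}, $F$ has a complete minor of order at least
\[(1-o(1))\frac{(1-10\gamma^2)\,t}{c\sqrt{\ln r}}>r .\]
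This contradiction proves Theorem~\ref{th:large}. \qed

\section{Global density of triangles}\label{sec:global}

Let $f(r)$ be the supremum of the ratio of triangles to edges over $K_r$-minor free graphs. Albar and Gonçalves~\cite{AG} showed that $f(r)\ge(r-3)/2$, using $(r-2)$-trees, and that equality holds for $4\le r\le7$. For $r=8$, they showed that a ratio of $5/2$ forces a $K_8$- or a $J_8$-minor. Since our obstruction is pendant, we can remove the second alternative.

\begin{thm}
Let $r\in\{8,9\}$. Every graph with $m\ge1$ edges and at least $(r-3)m/2$ triangles has a $K_r$-minor. Thus $f(8)=5/2$ and $f(9)=3$.
\end{thm}

\begin{proof}
Put $\rho=(r-3)/2$, and take a counterexample with $m$ minimum. We begin as in~\cite{AG}. Contracting an edge that lies in $k\le r-3$ triangles loses $k+1$ edges and at most $k+\binom k2\le\rho(k+1)$ triangles. It also leaves an edge, since the graph has a triangle. So, by minimality, every edge lies in at least $r-2$ triangles.

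By Theorem~\ref{th:main} there is a pendant $J_r$, attached along a clique of size $a\le r-3$. Delete its vertices outside this clique. The quantity $\rho\,e-T$ equals $100-80=20$ for $J_8$ and $150-120=30$ for $J_9$. For $K_a$ it is at most $15$ and $25$ respectively. So the number of triangles lost is less than $\rho$ times the number of edges lost. What remains is a smaller counterexample.
\end{proof}

For large $r$, Theorem~\ref{th:large} gives $f(r)=(c/3+o(1))\,r\sqrt{\ln r}$.

\section{Application to stress freeness of graphs}\label{sec:stress}

A graph is \emph{generically $d$-stress free} if, for a generic map $\rho:V\to\mathbb R^d$, the only edge weighting $\omega$ with $\sum_{u\in N(v)}\omega(uv)(\rho(v)-\rho(u))=0$ at every vertex $v$ is zero. Such a graph on $n\ge d$ vertices has at most $\binom n2-\binom{n-d}2$ edges. Whiteley~\cite{Wh} proved that if an edge $uv$ lies in at most $d-1$ triangles and $G/uv$ is generically $d$-stress free, then so is $G$. Induction on the number of edges, with Theorem~\ref{th:main}, gives the next case of the results in~\cite{Ne,AG}.

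\begin{thm}\label{th:stress}
Every graph with no $K_9$-minor and no $J_9$-minor is generically $7$-stress free.
\end{thm}

Let $\mu$ be the Colin de Verdière parameter~\cite{CdV}. Nevo~\cite{Ne} conjectured that $\mu(G)\le k$ implies that $G$ is generically $k$-stress free. This was known for $k\le6$~\cite{Ne,AG}.

\begin{cor}
If $\mu(G)\le7$, then $G$ is generically $7$-stress free.
\end{cor}

\begin{proof}
The parameter $\mu$ is minor-monotone, and $\mu(K_9)=8$. An $n$-vertex graph whose complement is a disjoint union of paths has $\mu\ge n-3$~\cite{KLV}. So $\mu(J_9)\ge8$, and Theorem~\ref{th:stress} applies.
\end{proof}

A recent preprint~\cite[Theorem 1.1]{OAI} constructs arbitrarily large graphs with $\alpha(G)\le2$ and $\mu(G)+1<|G|/2$. Granting that result, which we have not checked, the next proposition shows that Nevo's conjecture fails for large $k$. So does the weaker edge bound conjectured by McCarty~\cite{Mc}.

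\begin{prop}
Let $G$ have $n$ vertices, with $\alpha(G)\le2$ and $k=\mu(G)<n/2-1$. Then $G$ has more than $\binom n2-\binom{n-k}2$ edges, so it is not generically $k$-stress free.
\end{prop}

\begin{proof}
Every complete minor of $G$ has order at most $k+1<n/2$. Chudnovsky and Seymour~\cite[1.3]{CS} proved that a graph with $\alpha\le2$ and a clique of size at least $(n+3)/4$ has a $K_{\lceil n/2\rceil}$-minor. So every clique of $G$ has size at most $(n+2)/4$. The vertices missed by any one vertex form a clique. Hence $G$ has at most $n(n+2)/8<\binom{n-k}2$ non-edges.
\end{proof}

\section{Conclusion}

The value of $\tau(r)$ is now known exactly for $r\le9$ and asymptotically for large $r$. We do not determine it exactly for any $r\ge10$. Already for $r=10$ a single obstruction cannot suffice. The graphs $K_{1,1,2,2,2,2,2}$, $K_{2,2,2,2,2,2}$ and $K_{2,2,2,2,2,3}$ are all $K_{10}$-minor free, and all have every edge in at least $8$ triangles. Is $\tau(10)=8$? And are there only finitely many pendant obstructions to Theorem~\ref{th:AG} for $r=10$?

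\end{document}
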